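\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{The identification of diffusions by comparison of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clark and Crisan proved that a Brownian motion $X$ in $\Rd$ can be recovered from the observations $h(X_t)$, where $h$ is twice continuously differentiable and of rank $d$ on a finely dense open set, if and only if $h$ is `finely totally asymmetric'. This paper gives a short proof. Two typical paths with the same observations are compared by the law of the iterated logarithm, and a time-reversal argument shows that they can differ only if $h$ has a local symmetry. The proof removes one measurability hypothesis from the theorem, and yields a single Borel rule that recovers the path for every initial distribution.
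\end{abstract}

\section{Introduction}

Suppose that a Brownian motion $X$ in $\Rd$ is hidden, and that we see only $Y_t=h(X_t)$, where $h$ is known but may be many-to-one. When does $Y$ reveal the position of $X$? On the line, $h(x)=x^2$ fails, since a path and its mirror image leave the same record. The map $h(x)=x^3-x$ succeeds, although it takes some values three times, because the size of the fluctuations of $Y$ carries further information.

The main theorem of Clark and Crisan \cite[Propositions 3.1 and 4.1, Corollary 4.2]{CC} answers the question when $h:\Rd\to\R^e$ is $C^2$ and has rank $d$ on an open set $G$ that is dense in the fine topology. It says that the following are equivalent:

\medskip
\noindent (a) $h$ is finely totally asymmetric: there is no affine isometry $\kappa$, other than the identity, such that $h\circ\kappa=h$ on a non-empty finely open set;

\noindent (b) $X$ is adapted to the augmented right-continuous filtration of $Y$, whatever the initial distribution;

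\noindent (c) when $X_0$ has a strictly positive density, it is determined by the germ of $Y$ at time $0$.
\medskip

The purpose of this paper is to prove this theorem more simply. If two distinct typical paths give the same observations, then on some time interval one is the image of the other under a map $u$ formed from $h$ and a local inverse of $h$. Both paths obey the law of the iterated logarithm, and this forces $Du$ to be orthogonal along the first path. A rigidity lemma then produces an isometry that contradicts (a). So the observation map is one-to-one on typical paths, and its inverse recovers $X$. The inverse does not depend on the initial distribution. Moreover, the assumption in \cite{CC} that the event $\{X_0\in G\}$ is determined by the germ of $Y$ is not needed.

The problem comes from non-linear filtering with signal-dependent observation noise \cite{CKX} and with small observation noise \cite{FP}; see \cite{CC} for this background, and for results on tracking from a known starting point that are not treated here. The only earlier proof of the theorem known to us is the one in \cite{CC}. It develops a calculus of `germ enlargements' of $\sigma(h)$, proves a quadratic-variation lemma for $C^1$ functions by expanding a filtration, applies that lemma twice to construct observable test processes, and invokes the Gardner--Lyons theorem on polygonal paths in finely open sets. None of these is used below. Beyond calculus and basic facts about Brownian motion (the Markov property, Blumenthal's law, It\^o's formula and isometry, and the law of the iterated logarithm, all in \cite{RY}), we need only the Lusin--Souslin theorem on Borel inverses.

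Several ideas are borrowed. The maps $u$, the use of fluctuations to test the orthogonality of $Du$, and the use of Christoffel's identity come from \cite{CC}. Deducing measurability from pathwise uniqueness is in the spirit of Yamada and Watanabe \cite{YW}. The time-reversal identity in Lemma \ref{constant} is the forward--backward decomposition of Lyons and Zheng \cite{LZ}.

\section{Preliminaries}

Let $X$ be the coordinate process on $C([0,\infty),\Rd)$, let $\PP^x$ be the law of Brownian motion started at $x$, and put $\PP^\mu=\int\PP^x\,\mu(dx)$. The letter $\mu$ always denotes a probability measure and $\lambda$ denotes Lebesgue measure. Intervals have positive length, and $X[s,t]$ is the set of points visited during $[s,t]$.

Let $h:\Rd\to\R^e$ be Borel and $Y_t=h(X_t)$. We follow the notation of \cite{CC}. The natural filtrations of $X$ and $Y$ are $(\cX^0_t)$ and $(\cY^0_t)$, and their right-continuous versions are $(\cX^0_{t+})$ and $(\cY^0_{t+})$. The $\sigma$-algebra $\cY^\mu_{t+}$ is generated by $\cY^0_{t+}$ and the subsets of $\PP^\mu$-null sets in $\cX^0_{t+}$. Thus $X_t$ is $\cY^\mu_{t+}$-measurable exactly when it is $\PP^\mu$-almost surely equal to a $\cY^0_{t+}$-measurable variable. Finally, $\cY^\sim_{t+}=\bigcap_\mu\cY^\mu_{t+}$ and $\mathbb{Y}^\sim=(\cY^\sim_{t+})_{t\ge0}$.

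These objects depend on the laws only through their null sets over finite horizons. Our propositions therefore hold unchanged for the diffusions considered in \cite{CC}, whose laws are equivalent to $\PP^x$ on every $\cX^0_t$.

A point $x$ is a \textbf{fine interior point} of a Borel set $A$ if, $\PP^x$-almost surely, $X[0,t]\subset A$ for some $t>0$. By Blumenthal's law it is enough that this happen with positive probability. The set of such points is written $A^{fo}$; when $d=1$ it is the ordinary interior. The set $A$ is \textbf{finely dense} if its complement has no fine interior point.

\begin{lemma}\label{nointerval}
Let $A$ be a Borel set such that $A^{fo}$ is Lebesgue-null. Then for every $\mu$, $\PP^\mu$-almost surely, $X$ does not stay in $A$ throughout any interval. In particular, $A^{fo}$ is empty.
\end{lemma}

\begin{proof}
For $s,t>0$ the variable $X_s$ has a density, so the Markov property gives
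\[
\PP^\mu(X[s,s+t]\subset A)=\mathbb{E}^\mu\big[\PP^{X_s}(X[0,t]\subset A)\big]\le\PP^\mu(X_s\in A^{fo})=0 .
\]
Take the union over rational $s$ and $t$. For the last assertion take $\mu=\delta_x$.
\end{proof}

The map $h$ is \textbf{finely totally asymmetric in} a Borel set $U$ if, for every affine isometry $\kappa\ne\mathrm{id}$, the set
\[
S_\kappa=\{x\in U:\ \kappa(x)\in U,\ h(\kappa(x))=h(x)\}
\]
has no fine interior point. When $U$ is not mentioned, it is $\Rd$.

A $C^1$ function need not be constant on an arc of critical points \cite{W}. The next lemma shows that Brownian paths do not detect this pathology. It takes the place of the Gardner--Lyons theorem; for an analytic relative, see \cite{BB}.

\begin{lemma}\label{constant}
Let $Z\subset\Rd$ be compact and let $f$ be a real $C^1$ function on a neighbourhood of $Z$, with $\nabla f=0$ almost everywhere on $Z$. Then for almost every $x\in Z$, $\PP^x$-almost surely, $f(X_t)=f(x)$ for all $t$ such that $X[0,t]\subset Z$.
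\end{lemma}

\begin{proof}
Fix $t>0$, regard $\PP^\lambda=\int\PP^x\,dx$ as a $\sigma$-finite measure on paths indexed by $[0,t]$, and let $E=\{X[0,t]\subset Z\}$. We show that every $f$ of class $C^1$ near $Z$ satisfies
\begin{equation}\label{poincare}
\int_E\big(f(X_t)-f(X_0)\big)^2\,d\PP^\lambda\ \le\ t\int_Z|\nabla f|^2\,d\lambda .
\end{equation}
The lemma follows by applying this to all rational $t$ and using continuity of the paths.

Since $\PP^\lambda(E)\le\lambda(Z)<\infty$, both sides of \eqref{poincare} are continuous under uniform convergence of $f$ and $\nabla f$ on $Z$. By cutting off and mollifying we may therefore take $f\in C_c^\infty(\Rd)$. Put $M=\int_0^t(\mathbf{1}_Z\nabla f)(X_s)\cdot dX_s$. Under $\PP^\lambda$ each $X_s$ is distributed according to $\lambda$, so by It\^o's isometry $\int M^2\,d\PP^\lambda$ is the right side of \eqref{poincare}. On $E$ the indicator has no effect, and It\^o's formula gives
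\[
f(X_t)-f(X_0)=M+\tfrac12\int_0^t\Delta f(X_s)\,ds\qquad\text{a.e.\ on }E.
\]
The time reversal $R\omega(s)=\omega(t-s)$ preserves $\PP^\lambda$, because the heat kernel is symmetric. It also preserves $E$ and the last integral, while it changes the sign of the left side. Composing with $R$ and subtracting, we obtain
\[
f(X_t)-f(X_0)=\tfrac12(M-M\circ R)\qquad\text{a.e.\ on }E.
\]
As $M\circ R$ and $M$ have the same norm in $L^2(\PP^\lambda)$, this proves \eqref{poincare}.
\end{proof}

\section{Necessary Conditions}

No smoothness is required in this direction.

\begin{proposition}\label{necessity}
Let $h$ be Borel, and let $U$ be a Borel set on which $\mu$ is equivalent to Lebesgue measure. If $X_0$ is $\cY^\mu_{0+}$-measurable, then $h$ is finely totally asymmetric in $U$.
\end{proposition}

The reason is that a rule which identifies the starting point $x$ would have to give the same answer for the starting point $\kappa(x)$.

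\begin{proof}
Let $\xi$ be $\cY^0_{0+}$-measurable with $\xi=X_0$ $\PP^\mu$-almost surely. Then $\PP^x(\xi=x)=1$ for all $x\in U$ outside a Lebesgue-null set $N$. Suppose that $S_\kappa^{fo}$ is non-empty for some $\kappa\ne\mathrm{id}$. By Lemma \ref{nointerval} it is not null, so it contains a point $x$ with $x\notin N$, $\kappa(x)\notin N$ and $\kappa(x)\ne x$.

Under $\PP^x$ the path $\kappa\circ X$ has law $\PP^{\kappa(x)}$. Hence $\xi(X)=x$ and $\xi(\kappa\circ X)=\kappa(x)$ almost surely. But almost surely the two paths give the same observations on some interval $[0,\varepsilon]$, and $\xi$ is $\cY^0_\varepsilon$-measurable for every $\varepsilon>0$. So $\xi(X)=\xi(\kappa\circ X)$, a contradiction.
\end{proof}

The hypothesis on $\mu$ is the one in \cite[Proposition 3.1]{CC}. The introduction of \cite{CC} asks only that $\mu$ charge every non-empty finely open set, but that is too weak for necessity. Take $d=1$, $h(x)=x^2$, and a measure $\mu$ carried by $\sqrt2+\Q$ with an atom at each of its points. Since $h$ is one-to-one on this set, $Y_0$ determines $X_0$, although $h$ is even.

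\section{Sufficient Conditions}

Throughout this section $h:\Rd\to\R^e$ is a Borel map satisfying the following condition.

\medskip
\noindent\textbf{(H)} There is an open, finely dense set $G\subset\Rd$ on which $h$ is of class $C^2$ (of class $C^1$ if $d=1$) and $Dh$ has rank $d$.
\medskip

\noindent By Lemma \ref{nointerval}, (H) holds if $h$ is $C^2$ on $\Rd$ and $Dh$ has rank $d$ almost everywhere.

\begin{proposition}\label{sufficiency}
Suppose that $h$ satisfies \textup{(H)} and is finely totally asymmetric. Then
\begin{enumerate}[(i)]
\item for each $t>0$ there is a Borel map $\Phi_t$, with values in $C([0,t],\Rd)$, such that for every $\mu$
\[
(X_s)_{s\in[0,t]}=\Phi_t\big((Y_s)_{s\in\Q\cap[0,t]}\big)\qquad\PP^\mu\text{-almost surely};
\]
\item $X$ is adapted to $\mathbb{Y}^\sim$; in particular, $X_0$ is $\cY^\sim_{0+}$-measurable.
\end{enumerate}
\end{proposition}

Together with the previous section, this gives the theorem of Clark and Crisan.

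\begin{corollary}\label{main}
Suppose that $h$ satisfies \textup{(H)} and that $\mu$ has a strictly positive density. The following are equivalent:
\begin{enumerate}[(a)]
\item $h$ is finely totally asymmetric;
\item $X$ is adapted to $\mathbb{Y}^\sim$;
\item $X_0$ is $\cY^\mu_{0+}$-measurable.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of the corollary]
By Proposition \ref{sufficiency}, (a) implies (b). Since $\cY^\sim_{0+}\subset\cY^\mu_{0+}$, (b) implies (c). By Proposition \ref{necessity} with $U=\Rd$, (c) implies (a).
\end{proof}

The proof of the proposition uses a fine version of the classical fact that a map with orthogonal derivative is locally a rigid motion.

\begin{lemma}\label{rigidity}
Let $A\subset\Rd$ be open and let $u:A\to\Rd$ be of class $C^2$ (of class $C^1$ if $d=1$). Suppose that $Du$ is orthogonal on a relatively closed set $Z\subset A$ that has a fine interior point. Then, for some affine isometry $\kappa$, the set $\{x\in Z:u(x)=\kappa(x)\}$ has a fine interior point.
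\end{lemma}

\begin{proof}
If $d=1$, then $Z$ contains an interval. There $u'$ is continuous with values $\pm1$, hence constant, and the claim follows.

Let $d\ge2$. By intersecting $Z$ with a small closed ball about a fine interior point, we may assume that $Z$ is compact. The $C^1$ functions $g_{jk}=\langle\partial_ju,\partial_ku\rangle$ are constant on $Z$. Their gradients vanish almost everywhere on $Z$, because the non-critical points of a level set form a hypersurface. Since the vectors $\partial_ku$ form a basis at each point of $Z$, Christoffel's identity
\[
2\langle\partial_i\partial_ju,\partial_ku\rangle=\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}
\]
shows that $D^2u=0$ almost everywhere on $Z$.

Now consider the affine map tangent to $u$ at $x$,
\[
\kappa_x(y)=Du(x)\,y+\big(u(x)-Du(x)\,x\big),
\]
which is an isometry when $x\in Z$. Its two coefficients are $C^1$ functions of $x$, with partial derivatives $\partial_iDu(x)$ and $-(\partial_iDu(x))\,x$. These vanish almost everywhere on $Z$, so Lemma \ref{constant} applies to every entry of the coefficients. By Lemma \ref{nointerval}, $Z^{fo}$ is not null. It therefore contains a point $x$ such that, $\PP^x$-almost surely, $X_t\in Z$ and $\kappa_{X_t}=\kappa_x$ for all small $t$. For such $t$ we have $u(X_t)=\kappa_{X_t}(X_t)=\kappa_x(X_t)$. Take $\kappa=\kappa_x$.
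\end{proof}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
\emph{Points with the same image.} At each point of $G$, some $d$ of the components of $h$ have an invertible Jacobian. By the inverse function theorem, $G$ is a union of open sets $B_1,B_2,\dots$ such that, for each $n$, a map $p_n$ formed from $d$ components of $h$ sends $B_n$ diffeomorphically onto an open set. The map
\[
u_n=(p_n|_{B_n})^{-1}\circ p_n
\]
is defined on the open set $\{x\in G:p_n(x)\in p_n(B_n)\}$, takes values in $B_n$, and is as smooth as $h$ is on $G$. Let $A_n$ be the open set obtained by deleting the fixed points of $u_n$ from its domain. Then
\begin{equation}\label{alias}
x\in G,\quad y\in B_n,\quad x\ne y,\quad h(x)=h(y)\qquad\Longrightarrow\qquad x\in A_n,\quad y=u_n(x).
\end{equation}
Put $Z_0=\Rd\setminus G$ and, for $n\ge1$,
\[
Z_n=\{x\in A_n:\ h(u_n(x))=h(x)\text{ and }Du_n(x)\text{ is orthogonal}\},
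\]
which is relatively closed in $A_n$. None of these sets has a fine interior point. For $Z_0$ this is part of (H). For $n\ge1$, Lemma \ref{rigidity} would otherwise give an isometry $\kappa$ that agrees with $u_n$ on a subset of $Z_n$ having a fine interior point. On that subset $h\circ\kappa=h$, and $\kappa\neq\mathrm{id}$ because $u_n$ has no fixed point in $A_n$. This contradicts the asymmetry of $h$.

\medskip
\emph{Typical paths.} Fix $t>0$ and write $\psi(\delta)=\sqrt{2\delta\log\log(1/\delta)}$. Call $\omega\in C([0,t],\Rd)$ \emph{typical} if
\begin{enumerate}
\item[(T1)] for each $n\ge0$, it does not stay in $Z_n$ throughout any interval;
\item[(T2)] for each rational $s\in(0,t)$ and each $v\in\Rd$,
\[
\limsup_{\delta\downarrow0}\frac{\langle v,\omega(s+\delta)-\omega(s)\rangle}{\psi(\delta)}=|v| .
\]
\end{enumerate}
It suffices to check (T1) on intervals with rational endpoints. It also suffices to check (T2) for $v\in\Q^d$: the coordinate vectors and their negatives give $|\omega(s+\delta)-\omega(s)|=O(\psi(\delta))$, so the left side is continuous in $v$. Since each $Z_n$ is the intersection of an open and a closed set, the typical paths form a Borel set. By Lemma \ref{nointerval} and the law of the iterated logarithm, this set has probability one under every $\PP^\mu$.

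\medskip
\emph{Uniqueness.} Let $\omega$ and $\omega'$ be typical, with $h(\omega(s))=h(\omega'(s))$ for all rational $s\in[0,t]$. We claim that $\omega=\omega'$. If not, they differ throughout some open interval $I\subset(0,t)$. By (T1) for $Z_0$ we can shrink $I$ so that $\omega(I)\subset G$, and shrink it again so that $\omega'(I)\subset B_n$ for a single $n$. By continuity $h\circ\omega=h\circ\omega'$ on all of $I$, and \eqref{alias} gives
\[
\omega(I)\subset A_n,\qquad\omega'=u_n\circ\omega\quad\text{on }I .
\]
For rational $s\in I$ put $L=Du_n(\omega(s))$. Then
\[
\omega'(s+\delta)-\omega'(s)=L\big(\omega(s+\delta)-\omega(s)\big)+o(\psi(\delta)).
\]
Applying (T2) to $\omega'$ with the vector $v$, and to $\omega$ with the vector $L^Tv$, we find that $|v|=|L^Tv|$ for all $v$. Thus $Du_n(\omega(s))$ is orthogonal for rational $s\in I$, and by continuity for all $s\in I$. So $\omega$ stays in $Z_n$ throughout $I$, contrary to (T1).

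\medskip
\emph{Measurability.} The Lusin--Souslin theorem \cite[Corollary 15.2]{K} states that a one-to-one Borel map from a Borel subset of a Polish space into a Polish space has a Borel image and a Borel inverse. Apply it to the map $\omega\mapsto(h(\omega(s)))_{s\in\Q\cap[0,t]}$ on the typical paths, and extend the inverse by a constant. This gives $\Phi_t$ and proves (i).

For (ii), let $t\ge0$. For each $k\ge1$, evaluating the output of $\Phi_{t+1/k}$ at time $t$ gives a $\cY^0_{t+1/k}$-measurable variable $\xi_k$ that equals $X_t$ almost surely under every $\PP^\mu$. The variable $\lim_k\xi_k$, taken to be $0$ where the limit does not exist, is $\cY^0_{t+}$-measurable and also equals $X_t$ almost surely. Hence $X_t$ is $\cY^\mu_{t+}$-measurable for every $\mu$.
\end{proof}

\section{Applications}

For real-analytic maps the fine topology drops out of the criterion. This is the equivalence in \cite[Proposition 5.1]{CC}, and it too needs no polygonal paths.

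\begin{proposition}
Let $h:\Rd\to\R^e$ be real-analytic, with $Dh$ of rank $d$ at some point. Then the statements of Corollary \ref{main} hold if and only if the identity is the only affine isometry $\kappa$ with $h\circ\kappa\equiv h$.
\end{proposition}

\begin{proof}
A real-analytic function on $\Rd$ that is not identically zero has a Lebesgue-null zero set \cite{M}. Applied to $\det(Dh^TDh)$, this shows that (H) holds. Applied to $|h\circ\kappa-h|^2$, it shows that each $S_\kappa$ is either null or all of $\Rd$. By Lemma \ref{nointerval}, $S_\kappa$ therefore has a fine interior point exactly when $h\circ\kappa\equiv h$.
\end{proof}

\end{document}
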